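\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hv}{h^\vee}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
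\title{Meurman--Primc bases of affine vacuum modules exist only in type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_k$ be the integrable vacuum module of level $k$ attached to a simple Lie algebra $\fg$. For $\fsl_2$, and more generally for $\fsp_{2\ell}$, the PBW-graded module $\gr L_k$ has a monomial basis described by a partial order which does not depend on $k$: the exponents along every chain add up to at most $k$. We prove that no other simple Lie algebra admits such bases, for any choice of generators and of partial order. For $\fso_n$ with $n\geq 9$ and in type $E$, we also show that no lattice polytope describes the essential monomials of the higher coinvariants of $L_k$. Both results follow from a quadratic lower bound for the conformal weight in terms of the PBW degree at level one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

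Let $\fg$ be a simple Lie algebra over $\C$ with dual Coxeter number $\hv$, and let $L_k$ be the integrable vacuum module of level $k$ over the untwisted affine Lie algebra of $\fg$. It is spanned by monomials in the elements $x\otimes t^{-m}$, $m\geq1$, applied to the vacuum. A basic problem in the Lie-theoretic approach to Rogers--Ramanujan type identities is to select a basis among these monomials by difference conditions.

Meurman--Primc \cite{MP1} solved this problem for $\fsl_2$; see also \cite{FKLMM,Fe}. Each of their conditions says that a sum of three exponents is at most $k$. For $\fsp_{2\ell}$, Primc--\v{S}iki\'c \cite{PS} found a spanning set of the same kind. Capparelli--Meurman--Primc--Primc \cite{CMPP} described it by arranging the generators in an array with $2\ell+1$ rows and bounding the sum of the exponents along each downward path by $k$. Primc--Trup\v{c}evi\'c \cite{PT} proved that it is a basis. The paths are the maximal chains of a partial order, so we will speak of \emph{chain bases} (Definition \ref{def_chain}). They are affine counterparts of the bases of Feigin--Fourier--Littelmann \cite{FFL1}.

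Much less is known in other types. At level one there are bases for $\fsl_3$ by Meurman--Primc \cite{MP2}, and for $\fsl_n$ by Kanade \cite{Kan}, who uses identities of Dousse--Konan \cite{DK}. These bases require additional cubic conditions. Generating sets in type $D_4$ are studied in \cite{BJT}, and the extension to orthogonal types and higher levels is among the questions listed in \cite{Kan}. Such computations concern particular generators and particular orders. They leave open whether a better choice would produce chain bases outside type $C$.

In this paper, we answer this question for every $\fg$. We count $\fsl_2=\fsp_2$ and $\fso_5=\fsp_4$ as being of type $C$.

\begin{theorem}\label{thm_main}
The following are equivalent:
\begin{enumerate}
\item $\fg$ is of type $C$;
\item some partial order gives a chain basis at every level $k\geq1$;
\item some partial order gives a chain basis at level one and at infinitely many other levels.
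\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is the result of \cite{PS,PT}, and our contribution is (3)$\Rightarrow$(1). The generators need not be weight vectors, and the partial order need not be periodic or come from a monomial order.

One may try to replace chains by arbitrary linear inequalities, as in the theory of essential monomials \cite{FFL2}. For almost all orthogonal Lie algebras this is also impossible, in the following sense. Let $L_k^{(N)}$ be the finite dimensional space of coinvariants of $L_k$ under $\fg\otimes t^{-N-1}\C[t^{-1}]$.

\begin{theorem}\label{thm_polytope}
Let $\fg$ be $\fso_n$ with $n\geq9$, or of type $E_6$, $E_7$, $E_8$, and let $N$ be sufficiently large. Then for any monomial order refining the degree, there is no lattice polytope $P$ such that, for all $k\geq 1$, the essential monomials of $L_k^{(N)}$ are given by the lattice points of $kP$.
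\end{theorem}

The main ingredient of both theorems is an estimate for a number $\nu(\fg)$, which we call the density (Definition \ref{def_density}). Asymptotically, a nonzero element of $\gr L_1$ of degree $p$ has conformal weight at least $p^2/2\nu(\fg)$.

\begin{theorem}\label{thm_density}
\mbox{}
\begin{enumerate}
\item If $\fg$ is not of type $C$, then $\nu(\fg)<\dim\fg/(2\hv-1)$.
\item If $\fg$ is $\fso_n$ with $n\geq 9$, or of type $E$, then $\nu(\fg)<\dim\fg/2\hv$.
\item If $n\geq12$, then $\nu(\fso_n)=n/4$.
\end{enumerate}
\end{theorem}

In Section \ref{sect_chain} we determine the relations of lowest degree in $\gr L_k$, and deduce that a chain has at most $2\hv-1$ elements. Short chains force large antichains, and these give monomials at level one which violate Theorem \ref{thm_density}(1). For a general polytope, the role of the chains is played by the canonical module of the ring $\bigoplus_k (L_k^{(N)})^*$. These deductions are made in Section \ref{sect_app}.

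We prove Theorem \ref{thm_density} in Section \ref{sect_density} for classical types and in Section \ref{sect_exc} for exceptional types. The proof uses the technique of Feigin--Stoyanovsky \cite{FS} of restricting correlation polynomials to partial diagonals, which we apply to the variables in $\fg$ as well as to the points of the line. For $\fso_n$ the estimate has to be nearly exact, since $\dim\fg/2\hv$ exceeds $n/4$ only by about $1/4$.

All our statements concern bases compatible with the PBW filtration, which is the kind of basis produced by the method of leading terms in \cite{MP1,PS,Kan}. We do not exclude bases of other kinds. We also do not decide whether $L_k$ is classically free for $\fso_n$, and no classical freeness is assumed below.

\section{Main definitions}

Let $G$ be the adjoint group of $\fg$. We fix a Cartan subalgebra $\fh$ and a system of positive roots, with Weyl group $W$, highest root $\theta$ and root vectors $e_\beta,f_\beta$ forming $\fsl_2$-triples. The invariant form is normalized by $(\theta,\theta)=2$. We write $V(\mu)$ for the irreducible representation of highest weight $\mu$. Let $\cO=G\cdot e_\theta$ be the minimal nilpotent orbit. It has dimension $2\hv-2$ by \cite{Wa}, and the powers $e^k$, $e\in\cO$, span $V(k\theta)\subset S^k\fg$. Hence
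\begin{equation}\label{eq_growth}
\dim V(k\theta)=O(k^{2\hv-3}).
\end{equation}

\subsection{Vacuum modules and the PBW filtration}
Set $\fu=\fg\otimes t^{-1}\C[t^{-1}]$. For $x\in\fg$ and $m\in\Z$ we write $x(m)=x\otimes t^m$, and for a variable $z$ we write
\[ x(z)=x\otimes (t-z)^{-1}=\sum_{m\geq1}x(-m)z^{m-1}. \]
Let $v\in L_k$ be the vacuum vector. Then $L_k=U(\fu)v$, and the annihilator of $v$ in $U(\fu)$ is the left ideal generated by the elements $e(-1)^{k+1}$, $e\in\cO$; cf.\,\cite[Corollary 10.4]{Kac}. The Sugawara operators $T_n$ on $L_k$ satisfy $[T_n,x(m)]=-m\,x(m+n)$, and $T_nv=0$ for $n\geq-1$. Applying $\exp(zT_{-1})$, we get
\begin{equation}\label{eq_rel}
e(z)^{k+1}v=0\quad\text{for all } e\in\cO.
\end{equation}

The PBW filtration is $F_pL_k=U(\fu)_{\leq p}\,v$. Its associated graded space has the form
\[ \gr L_k=S(\fu)/K_k \]
for an ideal $K_k$. It is bigraded by the \emph{degree} $p$ and the \emph{weight} $\Delta$, where $x(-m)$ has degree $1$ and weight $m$.

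\subsection{Chain bases}\label{subsect_chain}
A homogeneous basis of $\fu$ is a union $\cB$ of bases of the spaces $\fg\otimes t^{-m}$, $m\geq1$.

\begin{definition}\label{def_chain}
Let $\cB$ be a homogeneous basis with a partial order. A monomial $\prod_{b\in\cB}b^{m_b}\in S(\fu)$ is \emph{$k$-admissible} if
\[ \sum_{b\in C}m_b\leq k\quad\text{for every chain } C\subset\cB. \]
The partial order \emph{gives a chain basis at level $k$} if the $k$-admissible monomials form a basis of $\gr L_k$.
\end{definition}

For $\fsp_{2\ell}$, order the array of \cite{CMPP} by the relation generated by the downward steps. By \cite[Theorem 2.1]{PT}, the ordered $k$-admissible monomials applied to $v$ form a basis of $L_k$. The proof of spanning in \cite{PS} rewrites a monomial without increasing its degree. Thus those of degree at most $p$ form a basis of $F_pL_k$, and this partial order gives a chain basis at every level.

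\subsection{The density}
Let $R=\bigoplus R_{p,\Delta}$ be the quotient of $S(\fu)$ by the ideal generated by the coefficients of the series $e(z)^2$, $e\in\cO$. By (\ref{eq_rel}), $\gr L_1$ is a quotient of $R$.

\begin{definition}\label{def_density}
The \emph{density} $\nu(\fg)$ is the infimum of all $\nu>0$ for which there is a constant $c$ such that
\begin{equation}\label{eq_density}
\Delta\geq \frac{p^2}{2\nu}-cp\quad\text{whenever } R_{p,\Delta}\neq0.
\end{equation}
\end{definition}

\section{Relations of lowest degree and the length of chains}\label{sect_chain}

\begin{proposition}\label{prop_rel}
For every $k\geq1$, the degree $k+1$ part of $K_k$ is spanned by the coefficients of the series $e(z)^{k+1}$, $e\in\cO$.
\end{proposition}

We regard the graded dual of $S(\fu)$ as the ring of polynomials in the coordinates of $\fu$, and we denote by $M_k$ the annihilator of $K_k$ in it. The proposition says that $M_k$ contains every form of degree $k+1$ which vanishes on all $e(z)$.

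\subsection{The case of level one}

\begin{lemma}\label{lem_one}
Proposition \ref{prop_rel} holds for $k=1$.
\end{lemma}

\begin{proof}
We encode a functional $\varphi$ on $S^2(\fu)$ by the polynomial $\varphi(x(z)y(w))$, which takes values in bilinear forms on $\fg$. Set $s=(z+w)/2$ and $d=(z-w)/2$, and write $S^2\fg=V(2\theta)\oplus Y$. The annihilator of the coefficients of all $e(z)^2$ is
\[ M'=\big(Y^*\oplus d\,\Lambda^2\fg^*\oplus d^2\,V(2\theta)^*\big)\otimes\C[s,d^2]. \]
Let $M\subset M'$ be the degree two part of $M_1$. We must show that $M=M'$.

The operators $T_1,T_2$ and $\fg[t]$ preserve the PBW filtration, so $M$ is stable under their transposes. The transpose of $T_n$ is
\[ D_n=z^{n+1}\partial_z+w^{n+1}\partial_w+(n+1)(z^n+w^n). \]
One computes
\begin{align*}
\big((2l+5)D_2-\tfrac32D_1^2\big)d^l&=2(l+3)(l+4)\,d^{l+2},\\
D_1(s^md^l)&=(m+2l+4)\,s^{m+1}d^l+m\,s^{m-1}d^{l+2}.
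\end{align*}
Hence $d^l$ generates $d^l\C[s,d^2]$ under $D_1$ and $D_2$. It remains to show that $M$ contains $Y^*$, $d\Lambda^2\fg^*$ and $d^2V(2\theta)^*$.

The weight two part of $K_1$ is $V(2\theta)$, so $Y^*\subset M$.

The weight three part of $M$ is therefore $sY^*\oplus d\Lambda$, for a submodule $\Lambda\subset\Lambda^2\fg^*$. Applying $a(1)$, $a\in\fg$, to the invariant form, which lies in $Y^*$, we see that $\Lambda$ contains the forms $(a,[x,y])$. So $\Lambda^\perp$ is contained in the kernel of the bracket $\Lambda^2\fg\to\fg$. By \cite{Ko}, the highest weight vectors of this kernel are the multiples of $e_\theta\wedge e_\beta$, where $\beta$ is a positive root and $\theta-\beta$ is simple. Suppose that $\Lambda^\perp$ contains such a vector. Then
\[ e_\theta(-2)e_\beta(-1)-e_\beta(-2)e_\theta(-1)\in K_1. \]
The sum of the same two monomials also lies in $K_1$, because $e_\theta e_\beta\in V(2\theta)$. As $\theta+\beta$ is not a weight of $\fg$, we get $e_\theta(-2)e_\beta(-1)v=0$ in $L_1$. But $f_\theta(2)$ maps this vector to $(2-(\theta,\beta))e_\beta(-1)v=e_\beta(-1)v\neq0$. Hence $\Lambda=\Lambda^2\fg^*$.

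Finally, $f_\theta(3)$ maps $e_\theta(-3)e_\theta(-1)v$ to $e_\theta(-1)v\neq 0$. So the $\fh$-weight $2\theta$ occurs in $\gr L_1$ in degree two and weight four. It occurs neither in $Y$ nor in $\Lambda^2\fg$, and it follows that $d^2V(2\theta)^*\subset M$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Proposition \ref{prop_rel}]
The homomorphism $L_{k+l}\to L_k\otimes L_l$ sending $v$ to $v\otimes v$ preserves the PBW filtrations. On the associated graded spaces it is induced by the coproduct of $S(\fu)$. Thus $M_kM_l\subset M_{k+l}$. The space $M_1$ contains all linear forms, since $y(m)x(-m)v=m(y,x)v$ in $L_1$. By Lemma \ref{lem_one}, $M_k$ then contains every product of $k-1$ linear forms and a quadric vanishing on all $e(z)$.

A given form involves only the coordinates of weight at most $N$, for some $N\geq 2$. The closure of the set of truncated vectors $e(z)$ is the cone of highest weight vectors in the irreducible representation $\fg\otimes S^{N-1}\C^2$ of $G\times{\rm SL}_2$. The ideal of such a cone is generated by quadrics; cf.\,\cite[\S3.5]{BK}. The proposition follows.
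\end{proof}

\begin{corollary}\label{cor_length}
If a partial order gives a chain basis at infinitely many levels, then every chain has at most $2\hv-1$ elements.
\end{corollary}

\begin{proof}
Let $C$ be a chain with $r$ elements, all of weight at most $m$. The $\binom{k+r}{r-1}$ monomials of degree $k+1$ in these elements are not $k$-admissible, and they have weight at most $m(k+1)$. If the order gives a chain basis at level $k$, then in each bidegree the number of monomials which are not $k$-admissible equals the dimension of $K_k$. By Proposition \ref{prop_rel}, in degree $k+1$ and any fixed weight this dimension is at most $\dim V((k+1)\theta)$. By (\ref{eq_growth}),
\[ \binom{k+r}{r-1}\leq m(k+1)\dim V((k+1)\theta)=O(k^{2\hv-2}) \]
for infinitely many $k$. Hence $r-1\leq2\hv-2$.
\end{proof}

\section{Density theorem for classical Lie algebras}\label{sect_density}

Throughout this section, $\varphi$ is a nonzero functional on $R_{p,\Delta}$. We extend it by zero to the other bidegrees and regard it as a functional on $S(\fu)$. The polynomial $\varphi(x_1(z_1)\cdots x_p(z_p))$ is homogeneous of degree $\Delta-p$ in the $z_i$. We will bound $\Delta$ from below by finding factors $z_i-z_j$ in a nonzero specialization of it.

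\subsection{A vanishing lemma}
Let $\cA_a$ be the space of homogeneous polynomials $f$ of degree $a$ on $\fg$ such that
\[ \partial_e^2f=0\quad\text{for all } e\in\cO. \]
Fix an irreducible closed cone $Z\subset\fg$ which spans $\fg$, and let $Z^\circ$ be its smooth locus. For a partition $\lambda$ of $p$, set
\[ \Phi_\lambda=\varphi\Big(\prod_i x_i(z_i)^{\lambda_i}\Big),\qquad x_i\in Z,\ z_i\in\C. \]
As a function of $x_i$, it lies in the space $\cA_{\lambda_i}|_Z$ of restrictions to $Z$. Since $Z$ spans $\fg$, we have $\Phi_{(1^p)}\neq0$. From now on, $\lambda$ is \emph{the lexicographically largest partition with $\Phi_\lambda\neq0$}.

Let $o(a,b)$ be the maximal order of vanishing of a nonzero element of $\cA_a|_Z\otimes\cA_b|_Z$ along the diagonal of $Z^\circ\times Z^\circ$.

\begin{lemma}\label{lem_van}
Let $i\neq j$, and suppose that $a=\lambda_i\geq b=\lambda_j$.
\begin{enumerate}
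\item $\Phi_\lambda$ vanishes to order at least $2b$ along the diagonal $(x_i,z_i)=(x_j,z_j)$ of $(Z^\circ\times\C)^2$.
\item $\Phi_\lambda$ vanishes to order at least $2b-o(a,b)$ along the hyperplane $z_i=z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta=(x,z)$ write $y(\zeta)=x(z)$, and let $\Pi$ be the product of the factors with indices other than $i,j$. Replacing the parts $a,b$ of $\lambda$ by $a+1,1^{b-1}$ gives a larger partition. Since $Z$ spans $\fg$, we obtain
\begin{equation}\label{eq_max}
\varphi\big(y(\zeta)^{a+1}u_1\cdots u_{b-1}\Pi\big)=0\quad\text{for all }\zeta\in Z\times\C\text{ and } u_1,\dots,u_{b-1}\in\fu.
\end{equation}
Choose local coordinates on $Z^\circ\times\C$, and expand $\varphi(y(\zeta)^ay(\zeta')^b\Pi)$ at $\zeta'=\zeta$. A Taylor coefficient of order less than $2b$ is a linear combination of terms
\[ \varphi\big(y^a\,\partial^{\gamma_1}y\cdots\partial^{\gamma_b}y\;\Pi\big),\qquad |\gamma_1|+\dots+|\gamma_b|<2b. \]
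In each term some multi-index $\gamma=\gamma_r$ has $|\gamma|\leq1$. Then $y^a\partial^\gamma y$ is a multiple of $\partial^\gamma(y^{a+1})$, so the term is zero by (\ref{eq_max}). This proves (1).

By (1), the coefficient of $(z_j-z_i)^r$ in $\Phi_\lambda$ vanishes to order at least $2b-r$ along $x_i=x_j$. It is therefore zero when $2b-r>o(a,b)$.
\end{proof}

\subsection{The Lie algebra $\fsl_n$}
In this case a degeneration of $\cO$ is enough.

\begin{proposition}\label{prop_sl}
We have $\nu(\fsl_n)\leq n/2$. In particular, Theorem \ref{thm_density}(1) holds for $\fsl_n$, $n\geq3$.
\end{proposition}

\begin{proof}
The matrices $X_{ab}=E_{ab}-\delta_{ab}E_{nn}$, $(a,b)\neq(n,n)$, form a basis of $\fsl_n$. The closure of $\cO$ consists of the elements
\[ X(u,w)=\sum_{(a,b)\neq(n,n)}u_aw_bX_{ab}\quad\text{with}\quad \sum_{a=1}^nu_aw_a=0. \]
For $s\in\C^\times$, let $\sigma_s$ be the linear map which multiplies $X_{ab}$ by $s$ if $n\in\{a,b\}$ and fixes it otherwise. We extend it to an automorphism of $S(\fu)$. Then $\varphi\circ\sigma_s^{-1}$ kills all multiples of $X(u,w)(z)^2$ whenever $s^2\sum_{a<n}u_aw_a+u_nw_n=0$. Every solution of $u_nw_n=0$ is a limit of such pairs as $s\to0$. Hence the coefficient $\varphi_0\neq0$ of the lowest power of $s$ in $\varphi\circ\sigma_s^{-1}$ kills all multiples of $X(u,w)(z)^2$ whenever $u_nw_n=0$.

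These $X(u,w)$ include all linear combinations of the basis vectors in one row, or in one column. By polarization, $\varphi_0$ kills the multiples of $X_{ab}(z)X_{a'b'}(z)$ if $a=a'$ or $b=b'$. Choose indices with $\varphi_0(\prod_iX_{a_ib_i}(z_i))\neq0$. This polynomial is divisible by $z_i-z_j$ if $a_i=a_j$ or $b_i=b_j$. If both equalities hold, it is symmetric in $z_i,z_j$, hence divisible by $(z_i-z_j)^2$. Each of the two equalities holds for at least $p^2/2n-p/2$ pairs $i<j$. Thus $\Delta\geq p^2/n$.

For the last assertion, note that $n/2<(n^2-1)/(2n-1)$ when $n\geq 3$.
\end{proof}

\subsection{The Lie algebra $\fso_n$}
Let $n\geq7$, so that $\hv=n-2$. We identify $\fg$ with $\Lambda^2V$, where $V=\C^n$ carries the symmetric form $\langle\,,\rangle$. Let $Z$ be the cone of all decomposable elements $u\wedge v$, so that $Z^\circ=Z\setminus\{0\}$. Set $q(x)=\tr x^2$.

We will restrict polynomials to subalgebras $\fso_4=\fsl_2\oplus\fsl_2$. The nonzero nilpotent elements of either factor belong to $\cO$. The polynomials on $\fsl_2$ killed by all $\partial_e^2$, with $e$ nilpotent, are spanned by $1$, the linear forms and $\det$. Hence
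\begin{equation}\label{eq_so4}
\bigoplus_a\cA_a|_{\fso_4}\subset(\C\oplus\fsl_2^*\oplus\C\det)\otimes(\C\oplus\fsl_2^*\oplus\C\det).
\end{equation}
Moreover, $Z\cap\fso_4$ is the irreducible quadric $\{(y,y')\mid\det y=\det y'\}$.

\begin{lemma}\label{lem_so_A}
The space $\cA_2|_Z$ is contained in the span of the entries of $x^2$. Moreover, $\cA_3|_Z\subset q\,\fg^*$, $\cA_4|_Z\subset\C q^2$, and $\cA_a|_Z=0$ for $a\geq5$.
\end{lemma}

\begin{proof}
The degree $a$ part of $\C[Z]$ is the Schur module $S_{(a,a)}V^*$. By Littlewood's branching rule, it is the multiplicity free sum of the $V(\mu_1\epsilon_1+\mu_2\epsilon_2)$ with $a\geq\mu_1\geq\mu_2\geq0$ and $\mu_1\equiv\mu_2\equiv a\bmod2$. Its highest weight vectors are thus the monomials $A^iB^jq^l$ with $i+2j+2l=a$. Here $A(x)=\langle xv_1,v_2\rangle$, $B(x)=\langle x^2v_1,v_1\rangle$, and $v_1,v_2\in V$ have weights $\epsilon_1,\epsilon_2$.

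Consider the subalgebra $\fso_4$ with roots $\pm\epsilon_1\pm\epsilon_2$. On $Z\cap\fso_4$, the function $A^iB^jq^l$ is a nonzero highest weight vector of spins $(i+j,j)$. Comparing spins and degrees with (\ref{eq_so4}), we see that only $1,A,B,q,qA,q^2$ can be restrictions of elements of $\bigoplus_a\cA_a$.
\end{proof}

\begin{lemma}\label{lem_so_o}
We have $o(2,2)\leq2$, $o(2,1)\leq1$, $o(3,2)\leq1$, and $o(4,b)=0$ for all $b\leq4$.
\end{lemma}

\begin{proof}
The last assertion is clear from Lemma \ref{lem_so_A}, which also gives $o(3,2)\leq o(2,1)$. An element of $\cA_2|_Z\otimes\cA_b|_Z$ has the form $f(x,y)=-\tr(x^2S(y))$, with $S(y)$ a symmetric matrix. For orthonormal vectors $u,v,w$ and $S=S(u\wedge v)$, we have
\begin{multline}\label{eq_rot}
f\big((u\cos\tau+w\sin\tau)\wedge v,\ u\wedge v\big)\\
=\langle Su,u\rangle+\langle Sv,v\rangle+2\tau\langle Su,w\rangle+\tau^2\big(\langle Sw,w\rangle-\langle Su,u\rangle\big)+O(\tau^3).
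\end{multline}
If $f$ vanishes to order two along the diagonal, then $S(u\wedge v)$ preserves the plane spanned by $u,v$ and has trace zero on it. If $f$ vanishes to order three, then (\ref{eq_rot}) shows in addition that $S(u\wedge v)$ is a scalar matrix, hence zero. The multiples of such elements $u\wedge v$ are dense in $Z$, so $f=0$. Thus $o(2,2)\leq2$.

Now let $S$ be linear in $y$, and suppose that $f$ vanishes to order two. Put $T(u,v,w,w')=\langle S(u\wedge v)w,w'\rangle$. For a unit vector $u$, the bilinear form $(v,w)\mapsto T(u,v,u,w)$ on $u^\perp$ vanishes on orthonormal pairs. So it equals $\alpha(u)\langle v,w\rangle$ for a scalar $\alpha(u)$. For orthonormal $u,v$ we have
\[ \alpha(u)=T(u,v,u,v)=-T(v,u,v,u)=-\alpha(v). \]
Using three orthonormal vectors, we get $\alpha=0$. Hence the restriction of $S(u\wedge v)$ to the plane of $u,v$ is diagonal in every orthonormal basis. It is then a scalar of trace zero, so it vanishes. By density, $T(u,v,u,w)=0$ for all $u,v,w$. Thus $T$ is alternating in its first and third arguments and symmetric in its third and fourth, which forces $T=0$. Hence $o(2,1)\leq1$.
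\end{proof}

\begin{proposition}\label{prop_so}
Theorem \ref{thm_density} holds for $\fso_n$, $n\geq7$.
\end{proposition}

\begin{proof}
Step 1. By Lemma \ref{lem_so_A}, all parts of $\lambda$ are at most $4$, and
\[ \Phi_\lambda=\Psi\prod_{\lambda_i=3}q(x_i), \]
where $\Psi$ is linear in $x_i$ whenever $\lambda_i$ is odd. Fix a basis of $V$. We specialize all $x_i$ so that $\Psi$ becomes a nonzero polynomial $\psi$ in the $z_i$. For odd $\lambda_i$, we may take $x_i$ to be the wedge product of two basis vectors. Let $J_i$ be the set of their two indices.

We claim that $\psi$ is divisible by $(z_i-z_j)^{N_{ij}}$, where $N_{ij}$ is given by the following table.
\[
\begin{array}{c|cccc}
\lambda_i\backslash\lambda_j&1&2&3&4\\ \hline
1&|J_i\cap J_j|&1&1&2\\
2&1&2&3&4\\
3&1&3&4+|J_i\cap J_j|&6\\
4&2&4&6&8
\end{array}
\]
The entries involving an even part follow from Lemmas \ref{lem_van}(2) and \ref{lem_so_o}.

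Suppose that $(\lambda_i,\lambda_j)=(3,1)$. At $z_i=z_j=z$ we have $\Phi_\lambda=\frac14\partial_{x_j}f(x_i)$, where $f(x)=\varphi(x(z)^4\Pi)$ and $\Pi$ is the product of the other factors. The polynomial $f$ lies in $\cA_4$, and it vanishes on $Z$ by the maximality of $\lambda$. A general pair $x_i,x_j\in Z$ lies in a subalgebra $\fso_4$. There $f$ is a multiple of $\det y\det y'$ by (\ref{eq_so4}), so it is zero. Hence $z_i-z_j$ divides $\Phi_\lambda$.

Suppose that $\lambda_i=\lambda_j=m\in\{1,3\}$. By Lemma \ref{lem_van}(1), $\Psi$ vanishes to order $2m$ along the diagonal of $(Z^\circ\times\C)^2$. A linear form on $\fg$ has degree at most two in $(u,v)$ when evaluated at $u\wedge v$. So a nonzero bilinear form vanishes to order at most $2$ along the diagonal of $Z^\circ\times Z^\circ$. On a linear subspace contained in $Z$ the corresponding bound is $1$, and on a line it is $0$. If $|J_i\cap J_j|=1$, the chosen $x_i,x_j$ span a linear subspace contained in $Z$, and if $J_i=J_j$ they span a line. Arguing as in Lemma \ref{lem_van}(2), we get the exponent $2m-2+|J_i\cap J_j|$ in all three cases. This proves the claim.

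Step 2. Let $a,b,c,w$ be the numbers of parts of $\lambda$ equal to $1,2,3,4$, so that $p=a+2b+3c+4w$. The $a$ sets $J_i$ with $\lambda_i=1$ contain $2a$ indices in total. By convexity, the sum of $|J_i\cap J_j|$ over pairs of them is at least $2a^2/n-a$. The same holds for the parts equal to $3$. Hence $\Delta\geq Q-O(p)$, where
\[ Q=\tfrac2n(a^2+c^2)+ac+2c^2+b(a+b+3c)+2w(a+2b+3c+2w). \]
For $0\leq\kappa\leq1/4$, all terms of $Q-\kappa p^2$ involving $b$ or $w$ have nonnegative coefficients. The remaining terms form
\[ Q_\kappa=\big(\tfrac2n-\kappa\big)a^2+(1-6\kappa)ac+\big(2+\tfrac2n-9\kappa\big)c^2. \]
Thus $\nu(\fg)\leq1/2\kappa$ if $Q_\kappa\geq0$ for $a,c\geq0$. If $\kappa<1/4$ and $Q_\kappa>0$ on this quadrant away from the origin, then $\kappa$ can be increased slightly, and $\nu(\fg)<1/2\kappa$.

Step 3. For $n=7,8$ take $\kappa=(2\hv-1)/(2\dim\fg)$, which is $3/14$ and $11/56$ respectively. Then $Q_\kappa$ is $(a^2-4ac+5c^2)/14$ and $(3a^2-10ac+27c^2)/56$ respectively. Both forms are positive definite.

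For $n\geq9$ take $\kappa=\hv/\dim\fg<1/4$. Then
\[ n(n-1)Q_\kappa=2a^2+(n^2-13n+24)ac+(2n^2-18n+34)c^2. \]
This form is positive definite for $n=9,10$, and has positive coefficients for $n\geq11$. This proves parts (1) and (2).

For $n\geq12$ and $\kappa=2/n$, the coefficients of $Q_\kappa$ are nonnegative, so $\nu(\fg)\leq n/4$. Conversely, $L_1$ is the even part of the Fock space of $n$ free fermions. For even $m$, the product of the $m$ lowest creation operators of each of the $n$ fermions gives a vector of weight $nm^2/2$. It does not lie in $F_pL_1$ for $p<nm/2$, because a current creates at most two fermions. Letting $m\to\infty$, we get $\nu(\fg)\geq n/4$.
\end{proof}

\section{Nonexistence of bases}\label{sect_app}

In this section we use Theorem \ref{thm_density} in all types. Its proof will be completed in Section \ref{sect_exc}.

\subsection{Chain bases}

\begin{proof}[Proof of Theorem \ref{thm_main}]
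We recalled (1)$\Rightarrow$(2) in Section \ref{subsect_chain}, and (2)$\Rightarrow$(3) is trivial. Assume (3), and set $r=2\hv-1$. By Corollary \ref{cor_length}, every chain has at most $r$ elements. Sort the elements of $\cB$ of weight at most $N$ by the size of the longest chain ending at them. This divides them into $r$ antichains, some of which may be empty. The product of the elements of an antichain is $1$-admissible. So it is nonzero in $\gr L_1$, and hence in $R$.

Let $(p_i,\Delta_i)$ be the bidegrees of these $r$ products. Then
\[ \sum_ip_i=N\dim\fg,\qquad\sum_i\Delta_i=\frac{N(N+1)}2\dim\fg. \]
For any $\nu>\nu(\fg)$, the inequality (\ref{eq_density}) and convexity give
\[ \frac{N(N+1)}2\dim\fg\ \geq\ \frac{(N\dim\fg)^2}{2\nu r}-cN\dim\fg. \]
Letting $N\to\infty$, we obtain $\nu(\fg)\geq\dim\fg/(2\hv-1)$. By Theorem \ref{thm_density}(1), $\fg$ is of type $C$.
\end{proof}

\begin{remark}
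The same proof applies if the chains are replaced by an arbitrary family of subsets of $\cB$, provided that every $k$-admissible monomial is a product of $k$ monomials which are $1$-admissible.
\end{remark}

\subsection{Lattice polytopes}
Let $N\geq2$. Set $\fu_N=\fu/t^{-N}\fu$ and $D=\dim\fu_N=N\dim\fg$, and let $U$ be the unipotent group with Lie algebra $\fu_N$. We now regard $e(z)$ as an element of $\fu_N$, for $z\in\C$. The module $L_k^{(N)}$ is the quotient of $U(\fu_N)$ by the left ideal generated by all $e(z)^{k+1}$. It is finite dimensional, because the $e(z)$ span $\fu_N$.

Fix an ordered homogeneous basis $b_1,\dots,b_D$ of $\fu_N$, and a monomial order on $\Z_{\geq0}^D$ refining the degree. Following \cite{FFL2}, we call $m\in\Z_{\geq0}^D$ \emph{essential} at level $k$ if the vector $b_1^{m_1}\cdots b_D^{m_D}v\in L_k^{(N)}$ is not in the span of the vectors with smaller exponents. The essential monomials are the standard monomials of the algebra $\gr L_k^{(N)}$. In particular, they are nonzero in it, and a divisor of an essential monomial is essential.

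For $0\neq f\in\C[U]$, let $\ell(f)$ be the degree in $s$ of $f(g\exp(s\,e(z)))$, for general $(g,e,z)\in U\times\cO\times\C$. Then $-\ell$ is a valuation. Matrix coefficients identify $(L_k^{(N)})^*$ with the space of functions with $\ell(f)\leq k$. Consider the graded ring
\[ \cR=\bigoplus_{k\geq0}\{f\in\C[U]\mid\ell(f)\leq k\}\,u^k. \]
It is the intersection of $\C[U][u^{\pm1}]$ with the ring of the valuation $\sum f_ku^k\mapsto\min_k(k-\ell(f_k))$. Hence $\cR$ is normal and $u\cR$ is prime.

\begin{lemma}\label{lem_can}
If $\cR$ is finitely generated, then its canonical module has a nonzero element of degree $2\hv$.
\end{lemma}

\begin{proof}
The normal variety ${\rm Proj}\,\cR$ is the union of $U$ and the prime divisor $E=\{u=0\}$, whose valuation is $-\ell$. Let $\omega$ be an invariant volume form on $U$. We first show that $\omega$ has a pole of order at most $2\hv$ along $E$.

Consider the map
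\[ \pi:U\times\cO\times\C\times\C\to U,\qquad (g,e,z,s)\mapsto g\exp(s\xi),\quad \xi=e(z). \]
By definition, the valuation of the divisor $s=\infty$ restricts to $-\ell$. The ramification index is one, since a nonzero linear form $f_1$ in the coordinates of weight one has $\ell(f_1)=1$. So $\pi$ extends to a smooth morphism near the generic point of $s=\infty$, and it suffices to bound the pole of the $D$-form $\pi^*\omega$ there.

As $U$ is unipotent, $\pi^*\omega$ is the top exterior power of the $\fu_N$-valued form $g^{-1}dg+\vartheta$, where $\vartheta=d(\exp s\xi)\exp(-s\xi)$. Put $e'(z)=e\otimes(t-z)^{-2}$. Both $\xi$ and the values of $d\xi$ lie in the subspace
\[ \Theta=[\fg,e](z)+\C e'(z), \]
which has dimension $2\hv-1$. Since $[e,[\fg,e]]=\C e$, we have $[\xi,\Theta]\subset\C e'(z)$. Also $[\xi,e'(z)]=0$. Therefore
\[ \vartheta=\big(1+\tfrac s2\ad\xi\big)(\xi\,ds+s\,d\xi), \]
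and $\ad\xi$ is a nilpotent endomorphism of $\Theta$ of rank at most one. The $j$-th exterior power of $\xi\,ds+s\,d\xi$ has a pole of order at most $j+1$ at $s=\infty$. The operator $1+\frac s2\ad\xi$ raises this order by at most one, and it does not raise it when $j=2\hv-1$. Higher exterior powers vanish. Thus the pole of $\pi^*\omega$ has order at most $2\hv$.

Now consider the form $u^{2\hv}\omega\wedge du/u$, of degree $2\hv$, on ${\rm Spec}\,\cR$. It is regular where $u\neq0$. The element $u'=f_1u\in\cR$ is a unit at the generic point of the divisor $u=0$, and our form equals $(u')^{2\hv}f_1^{-2\hv}\omega\wedge du'/u'$. So it is regular in codimension one, and it belongs to the canonical module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_polytope}]
Suppose that $P$ exists. We write elements of $\C[U]$ as polynomials in the coordinates $\tau_i$ of $\exp(\tau_1b_1)\cdots\exp(\tau_Db_D)$. The lowest exponents of the functions with $\ell(f)\leq k$ are exactly the essential exponents at level $k$. Hence $\cR$ has a valuation with one dimensional leaves, whose value semigroup is
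\[ \Gamma=\{(k,m)\mid k\geq0,\ m\in kP\cap\Z^D\}. \]
This semigroup is finitely generated and normal. So $\cR$ is finitely generated and has a graded flat degeneration to $\C[\Gamma]$; cf.\,\cite{An}. In particular, $\dim P=D$.

By the theorems of Hochster and Danilov--Stanley \cite[Theorem 6.3.5]{BH}, the ring $\C[\Gamma]$ is Cohen--Macaulay, and its canonical module is spanned by the interior points of $\Gamma$. Then $\cR$ is Cohen--Macaulay too. The two rings have the same Hilbert series, so their canonical modules have the same Hilbert series; cf.\,\cite[\S4.4]{BH}. By Lemma \ref{lem_can}, the polytope $2\hv P$ has an interior lattice point. All coordinates of this point are positive. Since divisors of essential monomials are essential, we get
\[ (1,\dots,1)\in2\hv P. \]

By Theorem \ref{thm_density}(2), we can choose $\nu<\dim\fg/2\hv$ and $c$ satisfying (\ref{eq_density}). The vertices of $P$ are essential at level one, and $\gr L_1^{(N)}$ is a quotient of $R$. So their degrees and weights satisfy (\ref{eq_density}). This is a convex condition, so it holds on all of $P$. At the point $(1,\dots,1)/2\hv$ it reads
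\[ \frac{N(N+1)}2\dim\fg\ \geq\ \frac{(N\dim\fg)^2}{4\hv\nu}-cN\dim\fg. \]
This fails once $N$ exceeds a bound depending only on $\fg$.
\end{proof}

\section{Density theorem for exceptional Lie algebras}\label{sect_exc}

In this section $\fg$ is exceptional, and we apply Lemma \ref{lem_van} with $Z=\fg$. A nonzero polynomial of degree $b$ has multiplicity at most $b$ at any point, so
\begin{equation}\label{eq_trivial}
o(a,b)\leq\min(a,b).
\end{equation}
We need more information on $\cA_a$ only for the largest values of $a$.

\subsection{The spaces $\cA_a$ in high degree}

\begin{lemma}\label{lem_exc}
\mbox{}
\begin{enumerate}
\item In types $G_2,F_4,E_6,E_7,E_8$, we have $\cA_a=0$ for $a>3,4,5,3,4$ respectively.
\item In type $E_6$, $\dim\cA_5\leq1$.
\item For $(\fg,a)=(G_2,3),(F_4,4),(E_6,4)$, a basis of $\cA_a$ is algebraically independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\geq3$. An irreducible submodule $V^*\subset\cA_a$ corresponds to an equivariant polynomial map $\psi:\fg\to V$. Its restriction to $\fh$ is nonzero and $W$-equivariant, with values in the zero weight space $V_0$. For a root $\beta$ and a regular $X\in\fh$, we have $X+se_\beta=\exp(-s\beta(X)^{-1}\ad e_\beta)X$. This gives the standard identity (cf.\,\cite{Br})
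\begin{equation}\label{eq_div}
e_\beta^2\,\psi(X)=\beta(X)^2\,(\partial_{e_\beta}^2\psi)(X),\qquad X\in\fh.
\end{equation}
In particular, $e_\alpha^2\psi(X)=0$ for long roots $\alpha$. By $\fsl_2$-theory, if $y\in V_0$ is killed by $e_\beta^2$ for all roots $\beta$, then the Casimir operator acts on $y$ as
\begin{equation}\label{eq_cas}
\sum_{\beta>0}(\beta,\beta)(1-s_\beta).
\end{equation}

Step 1. Let $r=\dim\fh$, and let $\alpha$ run over the positive long roots. We identify $\fh$ with $\fh^*$. The only $W$-invariant quartic is $(X,X)^2$, up to a scalar. Hence there is a constant $\eta>0$, equal to $\hv$ in type $E$, such that
\[ \sum_\alpha\alpha(X)^2=\eta\,(X,X),\qquad\sum_\alpha\alpha(X)^4=\frac{6\eta}{r+2}(X,X)^2. \]
The second constant is found by applying the Laplacian $\nabla^2$.

Let $f$ be a component of $\psi|_\fh$. Each $\alpha\in\fh$ is a sum of two elements of $\cO$, so $\partial_\alpha^3f=0$. By polarization, $\sum_\alpha\alpha(Y)\partial_\alpha^3$ is a nonzero multiple of $\partial_Y\nabla^2$. Since $a\geq3$, it follows that $f$ is harmonic. Taylor's formula gives
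\[ (1-s_\alpha)f=\alpha(X)\partial_\alpha f-\tfrac12\alpha(X)^2\partial_\alpha^2f. \]
We sum over $\alpha$, using $\nabla^2f=0$ and
\[ \sum_\alpha\alpha(X)^2\alpha(Y)^2=\frac{2\eta}{r+2}\big((X,X)(Y,Y)+2(X,Y)^2\big). \]
The result is
\begin{equation}\label{eq_eigen}
\sum_\alpha(1-s_\alpha)f=\eta\,\frac{a(r+4-2a)}{r+2}\,f.
\end{equation}
The operator on the left is positive semidefinite. Hence $2a\leq r+4$, and in the case of equality $f$ is invariant under all long reflections. This proves (1) for $G_2$, $F_4$ and $E_6$.

Step 2. Let $\fg$ be of type $E$, and let $\mu$ be the highest weight of $V$, which lies in the root lattice. By (\ref{eq_cas}) and (\ref{eq_eigen}),
\[ (\mu,\mu+2\rho)=2\hv\,\frac{a(r+4-2a)}{r+2}. \]
The value $0$ forces $V=\C$. The value $2\hv$ forces $V=\fg$, since every nonzero dominant element of the root lattice dominates $\theta$.

For $E_8$, the degrees $a=6$ and $a=5$ give $V=\C$ and $V=\fg$. The two lowest degrees of basic invariants are $2$ and $8$. So $\psi|_\fh$ is a multiple of $(X,X)^3$ or of $(X,X)^2X$, and neither is harmonic.

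For $E_7$, the degrees $a=5$ and $a=4$ give the values $20$ and $48$. The coefficients of $2\rho$ in the simple roots are $34,49,66,96,75,52,27$, and $\omega_7$ is not in the root lattice. So $(\mu,2\rho)\geq49$ unless $\mu\in\{0,\theta\}$, in which case the value is $0$ or $36$. Neither degree occurs, and (1) is proved.

For $E_6$, the degrees $a=5$ and $a=4$ give $V=\C$ and $V=\fg$. The three lowest degrees of basic invariants are $2,5,6$. So $\psi$ is a multiple of the quintic invariant $I$, or of its gradient. This proves (2). For (3), it suffices to show that the gradient of $I|_\fh$ is a dominant map. We may take $I|_\fh=\sum\chi^5$, summed over the $27$ weights $\chi$ of $V(\omega_1)$. At $X=\omega_1$, these weights take the values $\frac43,\frac13,-\frac23$ with multiplicities $1,16,10$. Their projections to $\omega_1^\perp$ are respectively zero, the half-spin weights and the vector weights of $D_5$. The Hessian $20\sum\chi(X)^3\chi\otimes\chi$ is $W(D_5)$-invariant. It acts on $\omega_1^\perp$ by the scalar $20(4-16)/27\neq0$. It is also nonzero on $\C\omega_1$, since $I(\omega_1)=720/243$. Hence the gradient is dominant.

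Step 3. Let $(\fg,a)$ be $(G_2,3)$ or $(F_4,4)$. By Step 1, the components of $\psi|_\fh$ lie in the space $H$ of harmonic polynomials of degree $a$ which are invariant under the long reflections. For $G_2$, it is spanned by the product of the positive short roots. For $F_4$, with long roots $\pm X_i\pm X_j$, it is spanned by
\[ X_1X_2X_3X_4\quad\text{and}\quad\sum_iX_i^4-2\sum_{i<j}X_i^2X_j^2. \]
No nonzero element of $H$ is divisible by the square of a short root. So (\ref{eq_div}) gives $e_\beta^2\psi(X)=0$ for all roots $\beta$.

Let $V'$ be the representation of dimension $7$, respectively $26$, whose highest weight is the highest short root. Both $H$ and $V'_0$ are the irreducible $W$-module on which long reflections act trivially and short reflections act as reflections. The formula (\ref{eq_cas}) also applies to $V'_0$, so $V$ and $V'$ have the same Casimir eigenvalue. Every nonzero dominant weight dominates the highest short root, so $V\simeq V'$. By Schur's lemma, $\psi$ is unique up to a scalar. Thus $\cA_a$ is zero or equal to $V^*$.

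The components of $\psi:\fh\to V_0$ form a basis of $H$, which is algebraically independent. So this map is dominant. For general $y\in V_0$ we have $\fg y+V_0=V$, and hence $G\cdot V_0$ is dense in $V$. Thus $\psi:\fg\to V$ is dominant, which proves (3).
\end{proof}

\subsection{End of the proof of Theorem \ref{thm_density}}

\begin{proposition}\label{prop_exc}
We have $\nu(G_2)<2$ and $\nu(E_8)\leq4$. In types $F_4,E_6,E_7$, we have $\nu(\fg)\leq3$.
\end{proposition}

\begin{proof}
In the cases of Lemma \ref{lem_exc}(3), no nonzero element of $\cA_a$ has vanishing differential at a general point of $\fg$. So $o(a,b)\leq1$ in these cases. By Lemma \ref{lem_exc}(2), $o(5,b)=0$ in type $E_6$. Let $a=\lambda_i\geq b=\lambda_j$. By Lemma \ref{lem_van}(2) and (\ref{eq_trivial}), $\Phi_\lambda$ is divisible by $(z_i-z_j)^{N(a,b)}$, where
\[ N(a,b)=\begin{cases}2b&\text{if }(\fg,a)=(E_6,5),\\ 2b-1&\text{if }(\fg,a)=(G_2,3),(F_4,4),(E_6,4),\\ b&\text{otherwise.}\end{cases} \]
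Suppose that for each possible part $a$ we have a vector $y_a\in\mathbb{R}^m$ with coordinate sum $a$, such that $y_a\cdot y_b\leq N(a,b)$. Then, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_cs}
\Delta\geq\sum_{i<j}y_{\lambda_i}\cdot y_{\lambda_j}=\frac12\Big|\sum_iy_{\lambda_i}\Big|^2-O(p)\geq\frac{p^2}{2m}-O(p).
\end{equation}
For $E_7$ and $E_8$, take $m=3$ and $m=4$ respectively, and let $y_a$ be the sum of the first $a$ standard basis vectors. For $F_4$ and $E_6$, take $m=3$ and
\[ y_1=(1,0,0),\quad y_2=(1,1,0),\quad y_3=(1,1,1),\quad y_4=(1,2,1),\quad y_5=(2,2,1), \]
where $y_5$ is needed only for $E_6$.

For $G_2$, take $m=2$ and $y_a=(1,a-1)$ for $a=1,2,3$. This gives $\nu(G_2)\leq2$, and we improve it as follows. Choose a finite set $\Sigma\subset\fg$ such that restriction to $\Sigma$ is injective on $\cA_1,\cA_2,\cA_3$. We can specialize each $x_i$ to a point of $\Sigma$ so that $\Phi_\lambda$ stays nonzero. If $\lambda_i=\lambda_j=a$ and $x_i=x_j$, then Lemma \ref{lem_van}(1) gives the factor $(z_i-z_j)^{2a}$, and $2a\geq y_a\cdot y_a+1$. There are at least $p/3$ parts, and at most $3|\Sigma|$ possible pairs $(\lambda_i,x_i)$. So this happens for at least $p^2/(54|\Sigma|)-O(p)$ pairs $i<j$. This number can be added to the right side of (\ref{eq_cs}), and hence $\nu(G_2)<2$.
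\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_density}]
The classical types are covered by Propositions \ref{prop_sl} and \ref{prop_so}. For $G_2$ and $F_4$, the number $\dim\fg/(2\hv-1)$ equals $2$ and $52/17>3$. For $E_6,E_7,E_8$, the number $\dim\fg/2\hv$ equals $78/24>3$, $133/36>3$ and $248/60>4$. The theorem now follows from Proposition \ref{prop_exc}.
\end{proof}

\end{document}
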